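\documentclass{article}
\usepackage{amssymb,amsmath}
\usepackage{tikz}
\usepackage{hyperref}

\title{Geodesic cycles can be made peripheral in every 4-connected graph, but not in every 3-connected graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{problem}{Problem}

\newcommand{\ep}{\hfill $\square$}

\begin{document}

\maketitle

\begin{abstract}
A cycle in a graph is peripheral if it is induced and non-separating. Given positive edge lengths, a cycle is geodesic if it contains a shortest path between any two of its vertices. Georgakopoulos and Spr\"ussel asked whether every 3-connected graph has edge lengths for which all geodesic cycles are peripheral. We show that the answer is no, already for a planar graph on eight vertices. We also prove that such lengths exist for every 4-connected graph and for every cyclically 4-edge-connected cubic graph.
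\end{abstract}

\section{Introduction}

Tutte proved in 1963 that the cycle space of a 3-connected graph is generated by its peripheral cycles \cite{tutte}. Here a cycle $C$ of a graph $G$ is \emph{peripheral} if it has no chord and $G-V(C)$ is connected. In a 3-connected planar graph, these are exactly the boundaries of the faces. All graphs in this paper are finite and simple.

Distances give a second generating set. A \emph{length function} on a connected graph $G$ is a map $\ell:E(G)\to\mathbb{R}_{>0}$. The length of a path or a cycle is the sum of the lengths of its edges. A cycle $C$ is \emph{geodesic} if, for any two vertices $x,y$ of $C$, at least one of the two arcs of $C$ between them is a shortest $x$--$y$ path of $G$. For every length function, the geodesic cycles generate the cycle space \cite{GS}.

The second fact has a proof of a few lines, and in 2009 Georgakopoulos and Spr\"ussel asked whether Tutte's theorem can be obtained from it by choosing the lengths well.

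\begin{problem}[Georgakopoulos and Spr\"ussel, 2009 \cite{GS}]
Does every 3-connected graph have a length function for which every geodesic cycle is peripheral?
\label{pr:GS}
\end{problem}

To our knowledge the problem has remained open. A related question, namely which systems of paths can be made into shortest paths by a choice of lengths, was studied by Cizma and Linial \cite{CL}.

\medskip
The standard inductive proof of Tutte's theorem contracts an edge and lifts peripheral cycles back to the original graph; see Thomassen \cite{thomassen} and \cite[Section 3.2]{diestel}. We use the same idea, and lift a length function together with the cycles. For this we need to know which 4-connected graphs have no contractible edge.

We write $G/e$ for the graph obtained from $G$ by contracting the edge $e$ and merging parallel edges. The graph $C_n^2$ has vertex set $\mathbb{Z}_n$, with $i$ adjacent to $i\pm1$ and $i\pm2$. The line graph of $X$ is denoted by $L(X)$. A cubic graph $X$ is \emph{cyclically 4-edge-connected} if at least four edges leave every vertex set $U$ with $2\le |U|\le |V(X)|-2$. This agrees with the usual definition, with $K_4$ and $K_{3,3}$ included.

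\begin{theorem}[Fontet, 1978 \cite{fontet}; Martinov, 1982 \cite{martinov}]
Let $G$ be a 4-connected graph with no edge $e$ such that $G/e$ is 4-connected. Then $G$ is $C_n^2$ for some $n\ge5$, or $G$ is the line graph of a cyclically 4-edge-connected cubic graph.
\label{th:FM}
\end{theorem}

Our first result answers Problem \ref{pr:GS} in the negative.

\begin{theorem}
There is a 3-connected planar graph on eight vertices in which every length function has a geodesic cycle that is not peripheral. There are also 3-connected graphs of arbitrarily large minimum degree with this property.
\label{th:no}
\end{theorem}

Our second result shows that the connectivity needed for a positive answer is exactly four.

\begin{theorem}
Let $G$ be a 4-connected graph on $n$ vertices. Then $G$ has a length function with values in $\{1,\dots,2^{n-4}\}$ for which every geodesic cycle is peripheral and every edge is the unique shortest path between its ends.
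\label{th:yes}
\end{theorem}

From it we derive a counterpart for cubic graphs.

\begin{theorem}
Let $X$ be a cyclically 4-edge-connected cubic graph. Then $X$ has a length function for which every geodesic cycle is peripheral.
\label{th:cubic}
\end{theorem}

\section{Preliminaries}

The first two lemmas below are used for Theorem \ref{th:no}, and the other two for Theorems \ref{th:yes} and \ref{th:cubic}.

Given a length function, $d(x,y)$ denotes the length of a shortest $x$--$y$ path. A set of edges is \emph{even} if every vertex is incident with an even number of them. The \emph{sum} of edge sets is their symmetric difference. We identify paths and cycles with their edge sets when taking sums. The following lemma is the observation from \cite{GS} mentioned above; we include its proof.

\begin{lemma}
Let $G$ be a connected graph with a length function. Then every even set of edges is a sum of geodesic cycles.
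\label{l:generate}
\end{lemma}

Proof. Every even set is a sum of cycles, so it is enough to write each non-geodesic cycle $C$ as a sum of shorter cycles. Among the pairs $x,y\in V(C)$ for which both arcs of $C$ are longer than $d(x,y)$, choose one with $d(x,y)$ minimum. Let $P$ be a shortest $x$--$y$ path. If an inner vertex $w$ of $P$ were on $C$, then $C$ would contain a shortest $x$--$w$ path and a shortest $w$--$y$ path, and hence an $x$--$y$ walk of length $d(x,y)$. This is impossible, so $P$ forms a cycle with each of the two arcs. Both cycles are shorter than $C$, and their sum is $C$. \ep

\bigskip
An edge $xy$ is \emph{tight} if $\ell(xy)=d(x,y)$. All edges of a shortest path are tight.

\begin{lemma}
A triangle with three tight edges is geodesic. If an edge $xy$ is not tight and $P$ is a shortest $x$--$y$ path, then $P+xy$ is a geodesic cycle.
\label{l:tight}
\end{lemma}

Proof. The first statement follows from the definitions. In the second, any two vertices of the cycle are joined by a subpath of $P$, and a subpath of a shortest path is a shortest path. \ep

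\bigskip
We call a length function \emph{clean} if its values are integers and
\begin{itemize}
\item[(C1)] every edge is the unique shortest path between its ends;
\item[(C2)] every geodesic cycle is peripheral.
\end{itemize}
Condition (C1) alone implies that geodesic cycles have no chords, since a chord would be shorter than both arcs between its ends.

An edge $uv$ of a connected graph $G$ is \emph{safe} if
\begin{itemize}
\item[(S1)] $G-\{u,v,x\}$ is connected for every common neighbor $x$ of $u$ and $v$;
\item[(S2)] $v$ has degree at least four or has a neighbor that is neither equal nor adjacent to $u$, and the same holds with $u$ and $v$ exchanged.
\end{itemize}
In a 4-connected graph every edge is safe.

\begin{lemma}
Let $uv$ be a safe edge of a connected graph $G$, and let $\ell'$ be a clean length function on $G'=G/uv$. Put $\ell(uv)=1$, and put $\ell(f)=2\ell'(f')$ for every other edge $f$ of $G$, where $f'$ is the image of $f$ in $G'$. Then $\ell$ is a clean length function on $G$.
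\label{l:lift}
\end{lemma}

Proof. We use primes for images in $G'$, and $d'$ for the distance in $G'$. Let $a,b\in V(G)$. A shortest $a'$--$b'$ path of $G'$ visits the contracted vertex at most once. It therefore lifts to an $a$--$b$ path of $G$ after adding the edge $uv$ at most once, and so
\begin{equation}
d(a,b)\le 2d'(a',b')+1.
\label{eq:dist}
\end{equation}

We first check (C1). It holds for $uv$, because all other edges have length at least $2$. Let $f=ab$ be another edge, and let $P$ be an $a$--$b$ path with $\ell(P)\le\ell(f)$. The image of $P$ is an $a'$--$b'$ walk of length at most $\ell'(f')$. By (C1) for $\ell'$, this walk is the single edge $f'$. The path $P$ does not use $uv$, as otherwise $\ell(P)=\ell(f)+1$. Thus $P$ has only one edge, and $P=f$.

To check (C2), let $C$ be a geodesic cycle of $G$. It has no chord by (C1), so we only have to show that $G-V(C)$ is connected. If $C$ is a triangle containing $u$ and $v$, this is (S1). Assume that it is not. Since $C$ uses the edge $uv$ whenever it contains both $u$ and $v$, its image $C'$ is a cycle of $G'$.

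We show that $C'$ is geodesic. Let $a',b'$ be two vertices of $C'$, with preimages $a,b$ on $C$. Some arc $A$ of $C$ between $a$ and $b$ has length $d(a,b)$. Its image $A'$ is an arc of $C'$ between $a'$ and $b'$, and (\ref{eq:dist}) gives
$$
2\ell'(A')\le \ell(A)\le 2d'(a',b')+1.
$$
As the lengths are integers, $\ell'(A')\le d'(a',b')$. Hence $C'$ is geodesic, and so it is peripheral in $G'$.

If $C$ contains both $u$ and $v$, then $G-V(C)=G'-V(C')$. If it contains neither, then $G'-V(C')$ is obtained from $G-V(C)$ by contracting $uv$. In both cases $G-V(C)$ is connected.

Finally, suppose by symmetry that $C$ contains $u$ but not $v$. The graph $G-V(C)-v=G'-V(C')$ is connected, so it remains to find a neighbor of $v$ outside $C$. Let $x$ and $y$ be the neighbors of $u$ along $C$. Since $C'$ has no chord, every neighbor of $v$ on $C$ belongs to $\{u,x,y\}$. Each of the two alternatives in (S2) provides a neighbor of $v$ outside this set. \ep

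\bigskip
The last lemma records the standard relation between vertex cuts of a line graph and edge cuts of the underlying graph.

\begin{lemma}
Let $(A,S,B)$ be a partition of the edges of a graph $Y$, where $A$ and $B$ are non-empty and no edge of $L(Y)$ joins $A$ to $B$. Let $U$ be the set of ends of the edges in $A$. Then no edge of $B$ has an end in $U$, every edge leaving $U$ belongs to $S$, and $2\le|U|\le|V(Y)|-2$. In particular, the line graph of a cyclically 4-edge-connected cubic graph is 4-connected.
\label{l:line}
\end{lemma}

Proof. An edge of $A$ has both ends in $U$. An edge of $B$ has no end in $U$, since it shares no end with an edge of $A$. So the edges with exactly one end in $U$ belong to $S$. Moreover, $U$ and its complement each contain the two ends of an edge. If $Y$ is cubic and cyclically 4-edge-connected, it follows that $|S|\ge4$; also $L(Y)$ has at least six vertices. \ep

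\section{Results}

We begin with the counterexamples. Each of them contains a copy of $K_4$ whose four triangles are all separating. If every geodesic cycle were peripheral, the tight edges of this $K_4$ would have to form a forest in which every three vertices induce a connected graph, and there is no such forest.

\medskip
Proof of Theorem \ref{th:no}. Let $m\ge1$. Start with a complete graph on a set $Q$ of four vertices. For each of the four triples $T\subset Q$, add a new complete graph on a set $D_T$ of $m$ vertices, and join every vertex of $D_T$ to every vertex of $T$. Call the resulting graph $G$. It is 3-connected and has minimum degree $m+2$. For $m=1$ it is the planar graph on eight vertices in Figure \ref{fig:eight}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.7]
\coordinate (a) at (-3,0);
\coordinate (b) at (3,0);
\coordinate (c) at (0,3.8);
\coordinate (d) at (0,1.4);
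\coordinate (s0) at (0,5);
\coordinate (s1) at (0,0.55);
\coordinate (s2) at (-0.9,1.75);
\coordinate (s3) at (0.9,1.75);
\draw[very thick] (a)--(b) (b)--(c) (c)--(a) (a)--(d) (b)--(d) (c)--(d);
\draw (s0)--(a) (s0)--(b) (s0)--(c);
\draw (s1)--(a) (s1)--(b) (s1)--(d);
\draw (s2)--(a) (s2)--(c) (s2)--(d);
\draw (s3)--(b) (s3)--(c) (s3)--(d);
\foreach \p in {a,b,c,d} {\fill (\p) circle (3.5pt);}
\foreach \p in {s0,s1,s2,s3} {\filldraw[fill=white] (\p) circle (3.5pt);}
\end{tikzpicture}
\caption{The counterexample for $m=1$. The vertices of $Q$ are black.}
\label{fig:eight}
\end{figure}

Suppose that $G$ has a length function for which every geodesic cycle is peripheral. Let $H$ be the spanning subgraph formed by the tight edges. Put
$$
F=H[Q],\qquad G_T=G[T\cup D_T],\qquad H_T=H[T\cup D_T].
$$

\begin{claim}
Every geodesic cycle of $G$ lies in some $G_T$, and $F$ has no triangle.
\label{cl:piece}
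\end{claim}

Proof. A geodesic cycle $C$ is peripheral. It is not contained in $Q$: a chordless cycle in $Q$ is a triangle $T$, and $T$ separates $D_T$ from the fourth vertex of $Q$. So $C$ has a vertex in some $D_T$. The two neighbors of this vertex along $C$ belong to the complete graph $G_T$. As $C$ has no chord, it is a triangle of $G_T$. A triangle of $F$ would be a geodesic cycle inside $Q$ by Lemma \ref{l:tight}, which we have just excluded. \ep

\begin{claim}
Each $H_T$ is connected.
\label{cl:conn}
\end{claim}

Proof. It is enough to join the ends of every edge $xy$ with $x\in D_T$ by a path in $H_T$. If $xy$ is tight, it is such a path. Otherwise let $P$ be a shortest $x$--$y$ path. By Lemma \ref{l:tight}, the cycle $P+xy$ is geodesic. It contains $x\in D_T$, so it lies in $G_T$ by Claim \ref{cl:piece}. Thus $P$ lies in $H_T$. \ep

\begin{claim}
Every even set $Z\subseteq E(H)$ is a sum of even sets $Z_T\subseteq E(H_T)$, one for each triple $T$. The sets $Z$ and $Z_T$ contain the same edges with an end in $D_T$.
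\label{cl:sum}
\end{claim}

Proof. The graph $H$ contains all shortest paths of $G$. Hence it is connected and has the same distances as $G$, and its geodesic cycles are geodesic in $G$. Apply Lemma \ref{l:generate} to $H$, and group the cycles according to Claim \ref{cl:piece}. The second statement holds because an edge with an end in $D_T$ lies in no $H_{T'}$ with $T'\ne T$. \ep

\begin{claim}
$F$ is a forest.
\label{cl:forest}
\end{claim}

Proof. Apply Claim \ref{cl:sum} to an even set $Z\subseteq E(F)$. No edge of $Z_T$ has an end in $D_T$, so $Z_T$ is an even set of edges of $F[T]$. Since $F[T]$ is not a triangle, $Z_T$ is empty. This holds for every $T$, so $Z$ is empty. \ep

\begin{claim}
$F[T]$ is connected for every triple $T\subset Q$.
\label{cl:triple}
\end{claim}

Proof. Suppose not. Then $F[T]$ has an isolated vertex $x$, and all edges of $H_T$ at $x$ go to $D_T$. Choose $y\in T\setminus\{x\}$, and let $T'$ be the other triple containing $x$ and $y$. By Claim \ref{cl:conn}, there are $x$--$y$ paths $P$ in $H_T$ and $P'$ in $H_{T'}$. Apply Claim \ref{cl:sum} to the even set $Z=P+P'$. The sets $Z_T$, $Z$ and $P$ contain the same edges with an end in $D_T$. Therefore exactly one edge of $Z_T$ is incident with $x$, although $Z_T$ is even. \ep

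\bigskip
By Claim \ref{cl:triple}, each of the four triples contains at least two edges of $F$. Every edge of $F$ lies in exactly two triples, so $F$ has at least four edges. This contradicts Claim \ref{cl:forest} and proves the theorem. \ep

\bigskip
For 4-connected graphs, we contract safe edges until we reach a smaller 4-connected graph, and then lift its lengths by Lemma \ref{l:lift}. It is known that the exceptional graphs of Theorem \ref{th:FM}, apart from the smallest ones, can be reduced by a bounded number of contractions; see the survey \cite{kriesell}. We need each of these contractions to be safe, so we describe them explicitly.

\medskip
Proof of Theorem \ref{th:yes}. We show by induction on $n$ that $G$ has a clean length function with values at most $2^{n-4}$. One application of Lemma \ref{l:lift} adds one vertex and doubles the largest length. Hence we are done whenever a non-empty sequence of contractions, each of an edge that is safe in the current graph, turns $G$ into a 4-connected graph. Since $C_5^2=K_5$ and $L(K_4)=C_6^2$, Theorem \ref{th:FM} leaves the following four cases.

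\medskip
CASE 1: $G$ is $K_5$ or $C_6^2$. Triangles of a 4-connected graph are peripheral. It therefore suffices to find lengths that satisfy (C1) and for which no longer chordless cycle is geodesic. For $K_5$, give every edge length $1$.

The graph $C_6^2$ is the octahedron. Name its three pairs of non-adjacent vertices $\{a_i,b_i\}$, $i\in\mathbb{Z}_3$, and put
$$
\ell(a_ia_{i+1})=\ell(b_ia_{i+1})=2,\qquad \ell(a_ib_{i+1})=\ell(b_ib_{i+1})=3.
$$
A path with at least two edges has length at least $4$, so (C1) holds. The only chordless cycles other than triangles are the three cycles $a_ia_{i+1}b_ib_{i+1}$. In such a cycle, both arcs between $a_{i+1}$ and $b_{i+1}$ have length $5$, whereas the path $a_{i+1}a_{i+2}b_{i+1}$ has length $4$. So these cycles are not geodesic.

\medskip
CASE 2: $G/e$ is 4-connected for some edge $e$. Since $G$ is 4-connected, $e$ is safe, and we contract it.

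\medskip
CASE 3: $G=C_n^2$ with $n\ge7$. The edge between $0$ and $2$ is safe, since $G$ is 4-connected. Contract it to a vertex $z$, obtaining $G_1$. In $G_1$ the neighbors of $1$ are $n-1,z,3$, and the neighbors of $3$ are $1,z,4,5$. Since $n-1\notin\{4,5\}$, the edge between $1$ and $3$ satisfies (S2), and $z$ is the only common neighbor of its ends. The graph $G_1-\{1,3,z\}$ is spanned by the path $4,5,\dots,n-1$, so (S1) holds too.

Contract this edge to a vertex $z'$. The result is the square of the cycle $z,z',4,5,\dots,n-1$, that is, the 4-connected graph $C_{n-2}^2$.

\medskip
CASE 4: $G=L(X)$, where $X\ne K_4$ is cubic and cyclically 4-edge-connected. Then $X$ has at least six vertices. It has no triangle, because only three edges would leave a triangle.

Choose any edge $e=pq$ of $X$. Let $f_1=pp_1$ and $f_2=pp_2$ be the other edges at $p$, and let $g_1=qq_1$ and $g_2=qq_2$ be the other edges at $q$. The vertices $p_1,p_2,q_1,q_2$ are distinct, and neither $p_1p_2$ nor $q_1q_2$ is an edge of $X$. For $i=1,2$, let $E_i$ be the set of the two edges at $p_i$ other than $f_i$. The sets $E_1$, $E_2$ and $\{e,f_1,f_2,g_1,g_2\}$ are pairwise disjoint. We make three contractions in $G$.

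\begin{itemize}
\item Contract $g_1g_2$ to a vertex $g$, obtaining $G_1$. This edge is safe because $G$ is 4-connected.
\item In $G_1$ the neighborhood of $e$ is $\{f_1,f_2,g\}$, and that of $f_1$ is $\{e,f_2\}\cup E_1$. So $ef_1$ satisfies (S2), and $f_2$ is the only common neighbor of its ends. The graph $G_1-\{e,f_1,f_2\}$ is a contraction of the connected graph $G-\{e,f_1,f_2\}$. Hence $ef_1$ is safe. Contract it to a vertex $h$, obtaining $G_2$.
\item In $G_2$ the neighborhood of $h$ is $\{f_2,g\}\cup E_1$, and that of $f_2$ is $\{h\}\cup E_2$. So $hf_2$ satisfies (S2) and lies in no triangle, and it is safe. Contract it to a vertex $f$, obtaining $G_3$.
\end{itemize}

Let $Y$ be obtained from $X-\{p,q\}$ by adding the edges $p_1p_2$ and $q_1q_2$, and identify these two edges with $f$ and $g$, respectively. Then $G_3$ is $L(Y)$ with the additional edge $fg$. It has at least six vertices.

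Suppose that $G_3$ is not 4-connected. Then its vertex set has a partition $(A,S,B)$ with $|S|\le3$, with $A$ and $B$ non-empty, and with no edge between $A$ and $B$. Let $U\subseteq V(Y)$ be the set given by Lemma \ref{l:line}. We call $U$ and $V(Y)\setminus U$ the two \emph{sides}. Each side has at least two vertices, and all edges of $Y$ between the sides belong to $S$.

If some side contains an end of $f$ and an end of $g$, add both $p$ and $q$ to that side. The resulting cut of $X$ has as many edges as the cut of $Y$, hence at most three.

Otherwise, one of $f$ and $g$ has both ends in $U$, and the other has both ends outside $U$. The former is not in $B$, and the latter is not in $A$. Since $f$ and $g$ are adjacent in $G_3$, at least one of them belongs to $S$. Thus at most two edges of $Y$ join the two sides. Add $p$ to the side containing the ends of $f$, and $q$ to the side containing the ends of $g$. The only new edge of the cut is $e$, so we again obtain a cut of $X$ with at most three edges.

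In both situations we have contradicted the cyclic 4-edge-connectivity of $X$. Hence $G_3$ is 4-connected, which completes the induction. \ep

\bigskip
To pass from a line graph back to the cubic graph, we use the familiar replacement of a triangle by a star with the same distances between its three ends.

\medskip
Proof of Theorem \ref{th:cubic}. By Lemma \ref{l:line} and Theorem \ref{th:yes}, the graph $L(X)$ has a clean length function $\ell$. For a vertex $v$ of $X$ with incident edges $e,f,g$, put
$$
t(v,e)=\tfrac12\bigl(\ell(ef)+\ell(eg)-\ell(fg)\bigr).
$$
This number is positive by (C1), and $t(v,e)+t(v,f)=\ell(ef)$. Give each edge $e=uv$ of $X$ the length $t(u,e)+t(v,e)$.

Let $\widetilde X$ be obtained from $X$ by subdividing each edge $e=uv$ with a new vertex, also called $e$, into two edges of lengths $t(u,e)$ and $t(v,e)$. The distances in $\widetilde X$ between old vertices are those of $X$, and the distances between new vertices are those of $L(X)$.

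Let $C$ be a geodesic cycle of $X$, let $\widetilde C$ be its subdivision, and let $e,f$ be distinct edges of $C$. A shortest $e$--$f$ path of $\widetilde X$ begins with an edge from $e$ to some $u\in V(C)$, and ends with an edge from some $w\in V(C)$ to $f$. Since $C$ is geodesic, the part between $u$ and $w$ can be replaced by a path in $\widetilde C$ without increasing the length. So $\widetilde C$ contains a shortest $e$--$f$ path. It follows that the edges of $C$, in their cyclic order, form a geodesic cycle of $L(X)$.

By (C2), deleting this cycle leaves $L(X)$ connected. Every vertex of $X$ is incident with an edge outside $C$, so $X-E(C)$ is connected. This graph has more than two vertices, and every vertex of $C$ has degree one in it. Hence no two vertices of $C$ are adjacent in it, and deleting them all leaves it connected. That is, $C$ is peripheral in $X$. \ep

\section{Concluding remarks}

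The lengths in Theorems \ref{th:yes} and \ref{th:cubic} can be computed in polynomial time. In each round one searches for a sequence of at most three safe contractions that ends in a 4-connected graph, and the resulting lengths have $O(n)$ binary digits.

For a plane graph covered by Theorem \ref{th:yes} or Theorem \ref{th:cubic}, we obtain lengths for which every geodesic cycle bounds a face. By Lemma \ref{l:generate}, all face boundaries except possibly one are then geodesic. This applies, for example, to all fullerene graphs, which are cyclically 5-edge-connected \cite{doslic}.

The graphs of Theorem \ref{th:no} rely on their separating triangles. We do not know whether Problem \ref{pr:GS} has a positive answer for all triangle-free 3-connected graphs, or for all 3-connected cubic graphs.

\end{document}
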